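\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Tur\'an's inequality without symmetry]{Tur\'an's inequality without symmetry: an endpoint principle and Gasper's theorem for Askey--Wilson polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Gasper from 1972, the Jacobi polynomials, normalized at $1$, satisfy Tur\'an's inequality exactly when $\alpha\leq\beta$. We solve the corresponding problem for the Askey--Wilson polynomials with real parameters $-1<b\leq d\leq0\leq c\leq a<1$, $ab\neq0$. In the ${}_4\phi_3$ normalization, the $n$th Tur\'an determinant is positive between $(b+b^{-1})/2$ and $(a+a^{-1})/2$ if and only if $(c+d)(1+abcdq^{2n-1})\geq cd(a+b)(1+q)q^{n-1}$. For the continuous $q$-Jacobi polynomials, with arbitrary $\alpha,\beta>-1$ and $0<q<1$, the condition is again $\alpha\leq\beta$. The proofs rest on two criteria for nonsymmetric three-term recurrences, which reduce Tur\'an's inequality to the endpoints of the interval. For $|c|,|d|\leq q$ we also obtain this reduction on $[-1,1]$, in every normalization.
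\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Chebyshev polynomials of the third kind, $V_n(\cos\theta)=\cos((n+\frac12)\theta)/\cos(\frac12\theta)$, satisfy $V_n(1)=1$ and $V_n^2(x)-V_{n+1}(x)V_{n-1}(x)=2(1-x)$. For their mirror images $V_n(-x)/V_n(-1)$, the same expression is negative at $x=-1$. So for a nonsymmetric measure the sign of the Tur\'an determinants
\[
\Delta_n(x):=P_n^2(x)-P_{n+1}(x)P_{n-1}(x)\quad(n\in\mathbb N)
\]
depends on the endpoint at which the orthogonal polynomials $P_n(x)$ are normalized. We say that \emph{Tur\'an's inequality} holds on $[L,R]$ if $\Delta_n(x)>0$ for all $n\in\mathbb N$ and $x\in(L,R)$. Tur\'an found this property of the Legendre polynomials \cite{Tu50}, and it extends to the ultraspherical polynomials \cite{Sz48}. Karlin and Szeg\H{o} \cite{KS60} raised the question for the Jacobi polynomials $R_n^{(\alpha,\beta)}(x)$, normalized by $R_n^{(\alpha,\beta)}(1)=1$. The answer is due to Gasper \cite{Ga72}:

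\begin{theorem}\label{thm:gasper}
Let $\alpha,\beta>-1$. Then $(R_n^{(\alpha,\beta)}(x))_{n\in\mathbb N_0}$ satisfies Tur\'an's inequality on $[-1,1]$ if and only if $\alpha\leq\beta$.
\end{theorem}

We study the same question for the Askey--Wilson polynomials \cite{AW85}, \cite[Section 14.1]{KLS10},
\begin{equation}\label{eq:AW}
P_n(x;a,b,c,d):={}_4\phi_3\left(\begin{matrix}q^{-n},\,abcdq^{n-1},\,az,\,a/z\\ ab,\,ac,\,ad\end{matrix};q,q\right),\qquad x=x_z:=\frac{z+z^{-1}}2,
\end{equation}
where $0<q<1$. They satisfy $P_n(x_a)=1$. We take two parameters nonnegative and two nonpositive, with $a$ the largest and $b$ the smallest. This sign pattern leads to the Jacobi polynomials as $q\to1$, and it includes the continuous $q$-Jacobi polynomials. The interval $[x_b,x_a]$ then contains the support of the measure. It is the convex hull of the support if $a\geq1$ and $b\leq-1$.

The earlier results on this family that we know of concern symmetric measures. Bustoz and Ismail \cite{BI83} and Szwarc \cite{Sz98} treated the continuous $q$-ultraspherical polynomials, and Abreu and Bustoz \cite{AB00} treated symmetric Askey--Wilson polynomials. General criteria for symmetric measures are given in \cite{BS09,Ka26,Sz98,Sz21}. For nonsymmetric recurrences there are results of Szwarc \cite[Section 6]{Sz98} and Krasikov \cite{Kr11} under monotonicity assumptions on the coefficients. To our knowledge, they do not yield Theorem~\ref{thm:gasper}, and its $q$-analogue has remained open even for the continuous $q$-Jacobi polynomials.

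Our general setting is the following. A \emph{system with base point $x_0$} is a sequence of polynomials given by $P_{-1}(x)=0$, $P_0(x)=1$ and
\begin{equation}\label{eq:rec}
(x_0-x)P_n(x)=A_n\bigl(P_n(x)-P_{n+1}(x)\bigr)-C_n\bigl(P_{n-1}(x)-P_n(x)\bigr)\quad(n\in\mathbb N_0),
\end{equation}
where all $A_n$ are positive, $C_0=0$, and $C_n>0$ for $n\in\mathbb N$.\footnote{Terms containing the factor $C_0$ are understood to be zero. Replacing $x$ by a positive multiple only rescales $x_0$, $A_n$ and $C_n$.} These are precisely the orthogonal polynomials of measures with infinite support in $(-\infty,x_0]$, normalized by $P_n(x_0)=1$.

In Section~\ref{sec:general} we prove two criteria for such systems and deduce an endpoint principle. Section~\ref{sec:AW} contains the main result, Theorem~\ref{thm:AW}. It decides the positivity of $\Delta_n(x)$ on $(x_b,x_a)$ for each single $n$ by an explicit inequality. In Section~\ref{sec:interval} we pass to the interval $[-1,1]$. Section~\ref{sec:examples} shows that the criteria contain Theorem~\ref{thm:gasper}. It also shows that the endpoint principle can fail if three parameters are positive; we do not settle that case.

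\section{General criteria and an endpoint principle}\label{sec:general}

Let $(P_n(x))_{n\in\mathbb N_0}$ be a system with base point $x_0$, and write $t:=x_0-x$. The polynomials $D_n:=(P_n-P_{n+1})/t$ are the kernel polynomials at $x_0$. By \eqref{eq:rec},
\begin{align}
P_n&=A_nD_n-C_nD_{n-1},\label{eq:PD}\\
tD_n&=(A_n+C_{n+1})D_n-A_{n+1}D_{n+1}-C_nD_{n-1}.\label{eq:Drec}
\end{align}
As is customary (cf. \cite{Sz98,Tu50}), we express $\Delta_n$ by a quadratic form. With $Q_n(X,Y):=(X-Y)(A_nX-C_nY)+tXY$, one has
\begin{equation}\label{eq:forms}
A_n\Delta_n=Q_n(P_n,P_{n-1}),\qquad C_n\Delta_n=Q_n(P_{n+1},P_n),\qquad\Delta_n=t\,Q_n(D_n,D_{n-1}).
\end{equation}
The first two identities follow from \eqref{eq:rec}. For the third, insert $P_{n+1}=P_n-tD_n$ and $P_{n-1}=P_n+tD_{n-1}$, and use \eqref{eq:PD}. We will repeatedly use the following fact:
\begin{equation}\label{eq:window}
\text{if $s,t>0$ and $Q_n(s,1)\leq0$, then $s$ lies strictly between $1$ and $C_n/A_n$.}
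\end{equation}

A \emph{violation} is a pair $(n,x)$ with $n\in\mathbb N$, $x<x_0$ and $\Delta_n(x)\leq0$. At a zero of $P_n$ one has $P_{n-1}P_{n+1}<0$, so at a violation $P_{n-1}P_{n+1}\geq P_n^2>0$. Hence the ratios $P_n/P_{n-1}$ and $P_{n+1}/P_n$ have the same sign. By \eqref{eq:forms} and \eqref{eq:window}, every violation is of exactly one of three types:
\begin{itemize}
\item \emph{alternating}: both ratios are negative;
\item \emph{descending}: both ratios lie in $(C_n/A_n,1)$;
\item \emph{ascending}: both ratios lie in $(1,C_n/A_n)$.
\end{itemize}
Our first criterion excludes the second type.

\begin{theorem}\label{thm:desc}
Suppose there is a positive sequence $(\ell_n)_{n\in\mathbb N_0}$ with $A_0\ell_0=1$ such that
\[
\ell_n,\qquad g_n:=\frac{C_n\ell_{n-1}}{A_n\ell_n},\qquad h_n:=\frac{1+C_n\ell_{n-1}}{A_n\ell_n}
\]
are nondecreasing in $n\in\mathbb N_0$. Then there is no descending violation.
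\end{theorem}

\begin{proof}
Note that $h_k\geq h_0=1$, and that $h_k>g_k>0$ for $k\in\mathbb N$. For $x<x_0$ and $P_k(x)\neq0$, define $r_k$ and $z_k$ by
\[
r_k:=\frac{P_{k+1}(x)}{P_k(x)}=1-t\ell_kz_k.
\]
Then $z_0=1$. Whenever $P_{k-1}(x)P_k(x)\neq0$, the recurrence \eqref{eq:rec} takes the form
\begin{equation}\label{eq:riccati}
z_k=f_k(z_{k-1}),\qquad f_k(z):=h_k+g_k\left(\frac{z}{1-t\ell_{k-1}z}-1\right).
\end{equation}

Assume that $(n,x)$ is a descending violation, and put $\zeta:=z_{n-1}$. We have $0<r_{n-1}\leq r_n<1$ and $\ell_{n-1}\leq\ell_n$. Therefore $\zeta>0$ and
\begin{equation}\label{eq:barrier}
f_n(\zeta)=z_n\leq\zeta.
\end{equation}
If $\zeta\leq1$, then $f_n(\zeta)>(h_n-g_n)+g_n\zeta\geq h_n\zeta\geq\zeta$, contrary to \eqref{eq:barrier}. So $\zeta>1$.

For $1\leq k\leq n$ and $z\in[1,\zeta]$ we have $0<r_{n-1}\leq1-t\ell_{k-1}z<1$. Thus $f_k$ is strictly increasing on $[1,\zeta]$, and the bracket in \eqref{eq:riccati} is positive and nondecreasing in $k$. For $z\in[1,\zeta)$ it follows that
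\[
1\leq h_k\leq f_k(z)<f_k(\zeta)\leq f_n(\zeta)\leq\zeta.
\]
Starting from $z_0=1$, induction gives $z_k\in[1,\zeta)$ and $P_{k+1}(x)>0$ for $0\leq k\leq n-1$. In particular $z_{n-1}<\zeta$, which contradicts the definition of $\zeta$.
\end{proof}

To exclude ascending violations, we compare $\Delta_n$ with the Tur\'an determinant of index $n-1$ of a Christoffel transform. For symmetric measures and the factor $1-x^2$, comparisons of this kind are due to Berg and Szwarc \cite[Theorem 2.3]{BS09} and to Kahler \cite[Theorem 2.2]{Ka26}. We use the linear factor $x_0-x$ and allow the base point to move.

Let $x_1\geq x_0$ and $e_n:=D_n(x_1)$. From \eqref{eq:PD} and $P_{n+1}(x_1)=P_n(x_1)+(x_1-x_0)e_n$, we see inductively that $e_n>0$ and $P_n(x_1)>0$. By \eqref{eq:Drec}, the polynomials $P_n^*:=D_n/e_n$ form a system with base point $x_1$ and coefficients
\[
A_n^*=A_{n+1}\frac{e_{n+1}}{e_n},\qquad C_n^*=C_n\frac{e_{n-1}}{e_n}.
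\]

\begin{theorem}\label{thm:asc}
Suppose that, for some $x_1\geq x_0$, the system $(P_n^*(x))_{n\in\mathbb N_0}$ has no descending violation and the sequences $(C_n^*)_{n\in\mathbb N_0}$ and $(C_n^*/A_n)_{n\in\mathbb N_0}$ are nondecreasing. Then $(P_n(x))_{n\in\mathbb N_0}$ has no ascending violation.
\end{theorem}

\begin{proof}
Assume that $(n,x)$ is an ascending violation. Then $D_{n-1}(x)$ and $D_n(x)$ are nonzero and have the same sign. By \eqref{eq:forms} and \eqref{eq:window}, their ratio $s:=D_n(x)/D_{n-1}(x)$ satisfies
\begin{equation}\label{eq:upper}
1<s<\frac{C_n}{A_n},\qquad t\leq A_n+C_n-A_ns-\frac{C_n}s.
\end{equation}
Put $\lambda:=e_n/e_{n-1}$, so that $C_n=\lambda C_n^*$. Since $A_ne_n-C_ne_{n-1}=P_n(x_1)>0$, we have $C_n/A_n<\lambda$. Hence $P_n^*(x)/P_{n-1}^*(x)=s/\lambda\in(0,1)$.

If $n\geq2$, then $(n-1,x)$ is not a violation for the starred system, because it would be a descending one. This means $P_{n-2}^*(x)/P_{n-1}^*(x)<\lambda/s$. Now \eqref{eq:Drec}, with $n-1$ in place of $n$, gives
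\begin{equation}\label{eq:lower}
t\geq A_{n-1}+C_n-A_ns-\frac{\lambda C_{n-1}^*}s,
\end{equation}
with strict inequality. For $n=1$, \eqref{eq:lower} holds with equality. Consider the affine function
\[
G(w):=(A_{n-1}-A_n)w+\lambda(C_n^*-C_{n-1}^*).
\]
By \eqref{eq:upper} and \eqref{eq:lower}, we have $G(s)<0$ if $n\geq2$, and $G(s)\leq0$ if $n=1$. On the other hand,
\[
G(0)=\lambda(C_n^*-C_{n-1}^*),\qquad G\left(\frac{C_n}{A_n}\right)=\lambda A_{n-1}\left(\frac{C_n^*}{A_n}-\frac{C_{n-1}^*}{A_{n-1}}\right).
\]
Both values are nonnegative, and for $n=1$ they are positive. As $0<s<C_n/A_n$, this is a contradiction.
\end{proof}

Alternating violations are dealt with at the other end of the interval. Let $(p_n(x))_{n\in\mathbb N_0}$ be orthogonal with respect to a measure with infinite support in $[L,R]$, with arbitrary positive leading coefficients. We call $p_n(x)/p_n(R)$ the \emph{right system} and $p_n(-x)/p_n(L)$ the \emph{left system}. Their base points are $R$ and $-L$.

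\begin{lemma}[Endpoint principle]\label{lma:endpoint}
Suppose that all violations of the right and of the left system are alternating. Let $n\in\mathbb N$. Then $p_n^2-p_{n+1}p_{n-1}$ is positive on $(L,R)$ if and only if it is nonnegative at $L$ and at $R$.
\end{lemma}

\begin{proof}
Necessity follows by continuity. For sufficiency, put $T:=p_{n+1}p_{n-1}/p_n^2$, so that $T(L),T(R)\leq1$. Suppose that $p_n^2(x)\leq p_{n+1}(x)p_{n-1}(x)$ for some $x\in(L,R)$. Then $p_n(x)\neq0$ and $T(x)\geq\max\{T(L),T(R)\}$. Thus $(n,x)$ is a violation for the right system, and $(n,-x)$ is one for the left system. But $p_n(R)/p_{n-1}(R)>0$ and $p_n(L)/p_{n-1}(L)<0$, so they cannot both be alternating.
\end{proof}

\section{Application to the class of Askey--Wilson polynomials}\label{sec:AW}

Throughout this section, $P_n(x)$ is given by \eqref{eq:AW}, and
\begin{equation}\label{eq:range}
b\leq d\leq0\leq c\leq a,\qquad ab\neq0,\qquad ac<1,\qquad bd<1.
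\end{equation}
We shall also require
\begin{equation}\label{eq:size}
\max\{a^2,b^2\}\leq\frac1q,\qquad a|b+d|\leq1+\frac{bd}q,\qquad|b|(a+c)\leq1+\frac{ac}q.
\end{equation}
Condition \eqref{eq:size} is automatic if all parameters lie in $[-1,1]$, because $w+w'\leq1+ww'$ for $w,w'\in[0,1]$. It also admits certain measures with mass points. The main result of the paper reads as follows.

\begin{theorem}\label{thm:AW}
Assume \eqref{eq:range}. Let all parameters lie in $[-1,1]$ or, more generally, satisfy \eqref{eq:size}.
\begin{enumerate}[(i)]
\item For each $n\in\mathbb N$, one has $\Delta_n(x)>0$ for all $x\in(x_b,x_a)$ if and only if
\[
F_n:=(c+d)(1+abcdq^{2n-1})-cd(a+b)(1+q)q^{n-1}\geq0.
\]
\item Tur\'an's inequality holds on $[x_b,x_a]$ if and only if
\[
c+d\geq0\quad\text{and}\quad(c+d)(1+abcdq)\geq cd(a+b)(1+q).
\]
In particular, it holds if $a+b\geq0$ and $c+d\geq0$.
\end{enumerate}
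\end{theorem}

We need two standard facts \cite[Section 14.1]{KLS10}, \cite{AW85}. First, the polynomial $a^{-n}(ab,ac,ad;q)_nP_n(x;a,b,c,d)$ is symmetric in $a,b,c,d$. Second, put
\[
u:=ac,\qquad v:=bd,\qquad\varphi(w):=(1-bw)(1-dw).
\]
In the variable $2x$, the polynomials then satisfy \eqref{eq:rec} with base point $2x_a$ and
\begin{equation}\label{eq:AC}
A_n=\frac{\varphi(aq^n)(1-uq^n)(1-uvq^{n-1})}{a(1-uvq^{2n-1})(1-uvq^{2n})},\qquad
C_n=\frac{a\,\varphi(cq^{n-1})(1-q^n)(1-vq^{n-1})}{(1-uvq^{2n-2})(1-uvq^{2n-1})}
\end{equation}
for $n\in\mathbb N$, and $A_0=\varphi(a)(1-u)/(a(1-uv))$. Since $b,d\leq0$, the function $\varphi$ is positive and nondecreasing on $[0,\infty)$. Moreover,
\begin{equation}\label{eq:phi}
\varphi(w'y)/\varphi(wy)\text{ is nonincreasing in }y\geq0\text{ whenever }0\leq w'\leq w.
\end{equation}
Finally, let $\eta_0:=0$ and
\[
\eta_n:=\frac{(1-q^n)(1-vq^{n-1})}{(1-uq^n)(1-uvq^{n-1})}\quad(n\in\mathbb N).
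\]
This sequence is nondecreasing, because $(1-w)/(1-uw)$ is positive and decreasing on $[0,1)$.

\begin{lemma}\label{lma:AWdesc}
Under \eqref{eq:range}, the hypothesis of Theorem~\ref{thm:desc} holds with
\[
\ell_n:=\frac{a(1-uvq^{2n})}{(1-u)\varphi(aq^n)}.
\]
In addition, $C_n\ell_{n-1}$ is nondecreasing.
\end{lemma}

\begin{proof}
Clearly $\ell_n$ is nondecreasing and $A_0\ell_0=1$. For $n\in\mathbb N$, \eqref{eq:AC} gives
\[
\frac1{A_n\ell_n}=\frac{(1-u)(1-uvq^{2n-1})}{(1-uq^n)(1-uvq^{n-1})}=1-u\eta_n,\qquad g_n=a^2\eta_n\frac{\varphi(cq^{n-1})}{\varphi(aq^{n-1})}.
\]
We add these and use $a\varphi(cy)-c\varphi(ay)=(a-c)(1-uvy^2)$ to obtain
\[
h_n=1+(a-c)(1-u)\eta_n\ell_{n-1}.
\]
By \eqref{eq:phi} and $c\leq a$, the sequences $g_n$, $h_n$ and $C_n\ell_{n-1}=g_n/(1-u\eta_n)$ are nondecreasing.
\end{proof}

\begin{lemma}\label{lma:AWasc}
Under \eqref{eq:range} and \eqref{eq:size}, there is no ascending violation.
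\end{lemma}

\begin{proof}
Subtracting the series \eqref{eq:AW} term by term yields the contiguous relation
\[
P_n(x)-P_{n+1}(x)=\frac{2a(x_a-x)(1-uvq^{2n})}{q^n(1-u)\varphi(a)}P_n(x;aq,b,c,d).
\]
Put $a^*:=\max\{aq,c\}$ and $c^*:=\min\{aq,c\}$. We have $a^*\leq a$ and $aa^*\leq1$, and hence $x_{a^*}\geq x_a$. We apply Theorem~\ref{thm:asc} with the base point moved to $x_{a^*}$. By the symmetry in the parameters, $P_n^*(x)=P_n(x;a^*,b,c^*,d)$. These parameters satisfy \eqref{eq:range}, so by Lemma~\ref{lma:AWdesc} the starred system has no descending violation.

Let $\kappa:=c^*/q\leq a$ and $p:=v/q$. Since $a^*c^*=uq$, \eqref{eq:AC} gives, for $n\in\mathbb N$,
\[
\frac{C_n^*}{A_n}=aa^*\eta_n\frac{\varphi(\kappa q^n)}{\varphi(aq^n)},\qquad C_n^*=a^*\Psi(q^n),\qquad\Psi(y):=\frac{\varphi(\kappa y)(1-y)(1-py)}{(1-upy^2)(1-upqy^2)}.
\]
The first sequence is nondecreasing by \eqref{eq:phi}. It remains to show that $\Psi$ is nonincreasing on $(0,q]$. There $py<1$, and $\Psi$ is a product of three positive factors:
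\[
\Psi(y)=\frac{\varphi(\kappa y)}{(1+y)(1+py)}\cdot\left(1-\frac{(1-p)^2y^2}{(1-py^2)^2}\right)\cdot\frac{(1-py^2)^2}{(1-upy^2)(1-upqy^2)}.
\]
The second and third factors are nonincreasing. For the first, write $\varphi(\kappa y)=1+\varphi_1y+\varphi_2y^2$. By \eqref{eq:size}, we have $\varphi_1=\kappa|b+d|\leq1+p$ and $\varphi_2=\kappa^2v\leq p$. The derivative of the first factor has the sign of
\[
-(1+p-\varphi_1)(1-py^2)-(p-\varphi_2)\bigl(2y+(1+p)y^2\bigr)\leq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AW}]
By \eqref{eq:AW} and the symmetry in the parameters,
\[
P_n(x_b)=\left(\frac ab\right)^n\frac{(bc,bd;q)_n}{(ac,ad;q)_n},\qquad\frac{P_n(-x)}{P_n(x_b)}=P_n(x;-b,-a,-d,-c).
\]
Conditions \eqref{eq:range} and \eqref{eq:size} are invariant under $(a,b,c,d)\mapsto(-b,-a,-d,-c)$. Hence the measure is supported in $[x_b,x_a]$, and Lemmas~\ref{lma:AWdesc} and~\ref{lma:AWasc} apply to both the right and the left system. As $\Delta_n(x_a)=0$, Lemma~\ref{lma:endpoint} shows that $\Delta_n>0$ on $(x_b,x_a)$ if and only if $\Delta_n(x_b)\geq0$.

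Let $\chi(w):=(1-cw)(1-dw)$, which is positive on $[b,a]$. Then $P_{k+1}(x_b)/P_k(x_b)=(a/b)\chi(bq^k)/\chi(aq^k)$. Therefore $\Delta_n(x_b)$ has the sign of
\[
\chi(bq^{n-1})\chi(aq^n)-\chi(bq^n)\chi(aq^{n-1})=(a-b)(1-q)q^{n-1}F_n.
\]
This proves (i).

If $F_n\geq0$ for all $n$, then $n\to\infty$ and $n=1$ give the two conditions in (ii). Conversely, with $y=q^{n-1}$ we have
\[
F_n/y=(c+d)(y^{-1}+uvqy)-cd(a+b)(1+q).
\]
The function $y^{-1}+uvqy$ decreases on $(0,1]$. So $c+d\geq0$ implies $F_n/y\geq F_1$, which proves sufficiency. The last assertion follows from $cd\leq0$.
\end{proof}

The continuous $q$-Jacobi polynomials \cite[Section 14.10]{KLS10}, normalized as in \eqref{eq:AW}, correspond to
\[
a=q^{\alpha/2+1/4},\qquad b=-q^{\beta/2+1/4},\qquad c=aq^{1/2},\qquad d=bq^{1/2}.
\]

\begin{corollary}\label{cor:qjacobi}
Let $\alpha,\beta>-1$ and $0<q<1$. The continuous $q$-Jacobi polynomials satisfy Tur\'an's inequality on $[x_b,x_a]$ if and only if $\alpha\leq\beta$.
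\end{corollary}

\begin{proof}
We have $ac=q^{\alpha+1}$ and $bd=q^{\beta+1}$, so \eqref{eq:range} holds. Moreover $a,|b|<q^{-1/4}$, and thus
\[
a|b+d|\leq2q^{-1/4}|b|\leq1+q^{-1/2}b^2=1+bd/q.
\]
The last inequality in \eqref{eq:size} follows in the same way. Finally,
\[
F_n=(a+b)\bigl[q^{1/2}(1+a^2b^2q^{2n})+a|b|(1+q)q^n\bigr],
\]
and $a+b\geq0$ is equivalent to $\alpha\leq\beta$.
\end{proof}

\section{The interval $[-1,1]$}\label{sec:interval}

If all parameters lie in $[-1,1]$, then the measure is supported in $[-1,1]$ \cite[Section 14.1]{KLS10}. To obtain the endpoint principle on this smaller interval, we show that the hypothesis of Theorem~\ref{thm:desc} can be carried along when the base point moves towards the support.

\begin{lemma}\label{lma:move}
Let a system with base point $x_0$ satisfy the hypothesis of Theorem~\ref{thm:desc}, and let $C_n\ell_{n-1}$ be nondecreasing. Let $\xi<x_0$ with $P_n(\xi)>0$ for all $n$. Then $r_n:=P_{n+1}(\xi)/P_n(\xi)$ is nonincreasing, and the system $P_n(x)/P_n(\xi)$ with base point $\xi$ has no descending violation.
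\end{lemma}

\begin{proof}
We use \eqref{eq:riccati} at $x=\xi$. It reads $z_n=h_n+g_n(z_{n-1}/r_{n-1}-1)$ and gives $z_1\geq z_0=1$. If $z_n\geq z_{n-1}\geq1$, then $0<r_n\leq r_{n-1}<1$, and hence $z_{n+1}\geq z_n$. So $z_n$ is nondecreasing and $r_n$ is nonincreasing.

The new system has the coefficients $\tilde A_n=A_nr_n$ and $\tilde C_n=C_n/r_{n-1}$. The sequences $\tilde\ell_n:=\ell_nz_n/r_n$ and $k_n:=C_n\tilde\ell_{n-1}$ are nondecreasing, and $\tilde A_n\tilde\ell_n=1+k_n$ by \eqref{eq:riccati}. Therefore $\tilde A_0\tilde\ell_0=1$, and
\[
\tilde g_n=\frac{k_n}{1+k_n}\cdot\frac1{r_{n-1}},\qquad\tilde h_n=1+\frac{k_n}{1+k_n}\left(\frac1{r_{n-1}}-1\right)
\]
are nondecreasing. Now Theorem~\ref{thm:desc} applies.
\end{proof}

\begin{theorem}\label{thm:interval}
Assume \eqref{eq:range}, $a,|b|\leq1$ and $c,|d|\leq q$. Let $p_n(x)$ be arbitrary positive multiples of the polynomials \eqref{eq:AW}, and let $n\in\mathbb N$. Then $p_n^2-p_{n+1}p_{n-1}$ is positive on $(-1,1)$ if and only if it is nonnegative at $1$ and at $-1$.
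\end{theorem}

\begin{proof}
The hypotheses are invariant under $(a,b,c,d)\mapsto(-b,-a,-d,-c)$. By Lemma~\ref{lma:endpoint}, it thus suffices to show that the system $P_n(x)/P_n(1)$ has only alternating violations. For $a=1$ this was done in Section~\ref{sec:AW}, so let $a<1$. Lemmas~\ref{lma:AWdesc} and~\ref{lma:move} exclude descending violations. We exclude ascending ones by showing that $\tilde C_n\leq\tilde A_n$.

With $p=v/q$ and $y=q^n\in(0,q]$, \eqref{eq:AC} gives
\[
\frac{C_n}{A_n}=a^2\frac{\varphi(cy/q)}{\varphi(y)}\Theta(y),\qquad
\Theta(y):=\frac{(1-y)(1-py)(1-upqy^2)\varphi(y)}{(1-uy)(1-upy)(1-upy^2/q)\varphi(ay)}.
\]
On $(0,q]$ we have $-\log\Theta(y)=\sum_{j\geq1}\theta_jy^j/j$, where
\[
\theta_j=(1+p^j)(1-u^j)+(b^j+d^j)(1-a^j)-\bigl(1+(-1)^j\bigr)(up/q)^{j/2}(1-q^j).
\]
For odd $j$, we have $\theta_j\geq0$ because $|b|^j+|d|^j\leq1+v^j\leq1+p^j$ and $u\leq a$. For even $j$, we have $\theta_j\geq0$ because $1+p^j\geq2p^{j/2}$ and $u\leq q$. So $\Theta$ is nonincreasing. Together with \eqref{eq:phi} and $c\leq q$, this shows that $C_n/A_n$ is nondecreasing. By Lemma~\ref{lma:move}, so is $\tilde C_n/\tilde A_n=C_n/(A_nr_nr_{n-1})$.

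Now $A_n\to1/a$ and $C_n\to a$, and the recurrence at $x=1$ reads
\[
A_nr_n+C_n/r_{n-1}=A_n+C_n+2-a-1/a.
\]
Hence $r:=\lim r_n$ is positive and satisfies $r/a+a/r=2$, that is, $r=a$. Thus $\tilde C_n/\tilde A_n$ tends to $1$ and is at most $1$ for all $n$.
\end{proof}

Unlike Theorem~\ref{thm:AW}, this criterion is not a closed condition on the parameters, because $P_n(\pm1)$ is in general a sum and not a product. If $b=-a$ and $d=-c$, there is nothing left to check, and $P_n(x)/P_n(1)$ satisfies Tur\'an's inequality on $[-1,1]$.

\section{Further examples}\label{sec:examples}

The first example recovers Gasper's theorem from the criteria of Section~\ref{sec:general}. The second is a $q$-extension of it on $[-1,1]$ itself. The third shows that the sign pattern in \eqref{eq:range} cannot simply be dropped.

\begin{example}
For $R_n^{(\alpha,\beta)}(x)$ with $\alpha,\beta>-1$ we have $x_0=1$, $A_0=2(\alpha+1)/(\alpha+\beta+2)$ and, for $n\in\mathbb N$,
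\[
A_n=\frac{2(n+\alpha+1)(n+\alpha+\beta+1)}{(2n+\alpha+\beta+1)(2n+\alpha+\beta+2)},\qquad C_n=\frac{2n(n+\beta)}{(2n+\alpha+\beta)(2n+\alpha+\beta+1)}.
\]
The choice $\ell_n=(2n+\alpha+\beta+2)/(2\alpha+2)$ gives $h_n=1$ and
\[
g_n=\frac n{n+\alpha+1}\cdot\frac{n+\beta}{n+\alpha+\beta+1},
\]
so Theorem~\ref{thm:desc} applies. For $x_1=1$ we have $P_n^*=R_n^{(\alpha+1,\beta)}$ and $C_n^*/A_n=g_n$. With $N=2n+\beta$,
\[
C_n^*=\frac12\left(1-\frac{\beta^2}{N^2}\right)\frac N{N+\alpha+1}\cdot\frac N{N+\alpha+2}\quad(n\in\mathbb N),
\]
so Theorem~\ref{thm:asc} applies as well. The left system is $R_n^{(\beta,\alpha)}(x)$. By Lemma~\ref{lma:endpoint}, Tur\'an's inequality is equivalent to the log-concavity of $|R_n^{(\alpha,\beta)}(-1)|=(\beta+1)_n/(\alpha+1)_n$, that is, to $\alpha\leq\beta$.
\end{example}

\begin{example}
Let $a=1$, $b=-1$, $c=q^{\alpha+1}$ and $d=-q^{\beta+1}$ with $\alpha,\beta>-1$. Then $[x_b,x_a]=[-1,1]$ and $P_n(1)=1$, and $P_n(x)\to R_n^{(\alpha,\beta)}(x)$ as $q\to1$. Here $F_n=(c+d)(1-cdq^{2n-1})$. By Theorem~\ref{thm:AW}, for every $q$, Tur\'an's inequality holds on $[-1,1]$ if and only if $\alpha\leq\beta$.
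\end{example}

\begin{example}
For every system, \eqref{eq:PD} and \eqref{eq:forms} give
\[
\lim_{x\to x_0}\frac{\Delta_1(x)}{x_0-x}=\frac{A_0+C_1-A_1}{A_0A_1}.
\]
Take the polynomials \eqref{eq:AW} with $a=c=d=1/2$ and $b<0$. As $b\to0$,
\[
A_0+C_1-A_1\to-(1-q)\left(\frac12-\frac q8\right)<0,\qquad F_1\to1-\frac{1+q}8>0.
\]
So for small $|b|$ we have $\Delta_1(x_b)>0$ and $\Delta_1(x_a)=0$, but $\Delta_1(x)<0$ just to the left of $x_a$. With three positive parameters, the endpoints therefore do not decide Tur\'an's inequality. The exact parameter range in that case remains open.
\end{example}

\end{document}
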